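# Sextic Hecke $L$-functions over $\mathbb Q(\omega)$: one-level density with support $4/3$ and the first moment with exponent $11/16$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\omega=e^{2\pi i/3}$, $\mathcal O=\mathbb Z[\omega]$, $Nz=|z|^2$ and $\chi_n=(\frac{\cdot}{n})_6$. A star restricts a sum to squarefree elements. For $(c,6)=1$, let $\chi^{(72c)}$ be the Hecke character $(n)\mapsto\chi_n(72c)$. For squarefree $c$ it is primitive of conductor $72c$ [GZ, §2.1]. Put
$$S(c,\phi)=\sum_\gamma\phi\Big(\frac{\gamma\log X}{2\pi}\Big),$$
where $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\chi^{(72c)})$.

### Previous results

Gao and Zhao [GZ] proved two theorems.

* Assuming the Riemann hypothesis for the $L(s,\chi^{(72c)})$, they found the average of $S(c,\phi)$ for $\hat\phi$ supported in $(-45/43,45/43)$. This gives non-vanishing at $1/2$ for a proportion $2/45$ of the family.
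* They evaluated the first moment of $L(\frac12,\chi_c)$ over squarefree $c\equiv1\pmod{36}$ with error $O(X^{6/7+\varepsilon})$.

I know of no larger support for this family. For cubic characters, David and Güloğlu [DG] obtain support $13/11$ and proportion $2/13$ under GRH.

Diaconu, Ion, Paşol and Popa [DIPP] treat squarefree families of order $r$ over fields containing the $2r$-th roots of unity. For $r=6$ they obtain, unconditionally, the proportion $1/26$ and the first-moment exponent $(7+A_6)/9=5/6$. Here $A_6=1/2$ comes from a large sieve bound. De Faveri [dF] has since improved the large sieve, but even $A_6=0$ would give only $7/9$ in that formula.

### New results

By GRH we mean the Riemann hypothesis for all Hecke $L$-functions of $\mathbb Q(\omega)$. By $\mathrm{GRH}_0$ we mean the same for finite-order characters only. Both include $L$-functions outside the family, unlike the hypothesis stated in [GZ]. Let $\Phi\in C_c^\infty(0,\infty)$.

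**Theorem 1.** *Assume GRH and put $\sigma=4/3$, or assume $\mathrm{GRH}_0$ and put $\sigma=5/4$. If $\phi$ is an even Schwartz function and $\hat\phi$ has compact support in $(-\sigma,\sigma)$, then*
$$\sum_{(c,6)=1}^*S(c,\phi)\Phi\Big(\frac{Nc}X\Big)=\int_{\mathbb R}\phi(x)\,dx\sum_{(c,6)=1}^*\Phi\Big(\frac{Nc}X\Big)+O\Big(\frac X{\log X}\Big).$$
*This also holds for the weights $\Phi_X$ of [GZ]. Among squarefree $c$ prime to $6$ with $X\le Nc\le2X$, the proportion with $L(\frac12,\chi^{(72c)})\ne0$ is at least $1/4-o(1)$ under GRH, and at least $1/5-o(1)$ under $\mathrm{GRH}_0$.*

**Theorem 2.** *Unconditionally,*
$$\sum_{c\equiv1\,(36)}^*L(\tfrac12,\chi_c)\Phi\Big(\frac{Nc}X\Big)=\mathfrak A X\int_0^\infty\Phi(x)\,dx+O(X^{11/16+\varepsilon}),$$
*where*
$$\mathfrak A=\frac{\pi}{486(\sqrt3-1)}\prod_{(p)\nmid6}\Big(1-Np^{-2}+\frac{1-Np^{-1}}{Np^3-1}\Big).$$
*Under $\mathrm{GRH}_0$ the error is $O(X^{2/3+\varepsilon})$.*

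The expected secondary term has order $X^{2/3}$; see [DIPP].

Our constant is $2/3$ of the one printed in [GZ]. That paper uses $\chi_c(2)=1$ for $c\equiv1\pmod{36}$, but $\chi_c(2)=-1$ for $c=1+36\omega$. Only even powers of $2$ contribute to the main term.

### Method and credit

We detect primes by a convolution of $\mu$ with a smooth function, and use one automorphic estimate for each factor.

When the smooth variable is long, we regard the character sum as a value of an incomplete sextic Eisenstein series and bound it through its $L^2$ norm (§3). This rests on Kubota's multiplier [Ku] and is in the spirit of the level-aspect estimates of [HP]. It also gives Theorem 2.

When the Möbius variable is long, we use the cubic theta function (§5). Two ideas here come from OpenAI's preprint [OAI]: Poisson summation turns $\mu$ into cubic theta coefficients, and the theta transformation turns a sextic twist into a quadratic one. We prove the versions we need. The additional point is that, with a divisibility condition present, the transformation removes the interaction between the divisor and the twist; see (5.4). We then use a dispersion argument modelled on Dunn and Radziwiłł [DR].

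## 2. Notation and standard facts

Put $\lambda=\sqrt{-3}$, $\alpha(z)=z/|z|$ and $\mathbf e(z)=\exp(2\pi i\operatorname{Tr}(z/\lambda))$. Let
$$\mathcal P=\{n\in\mathcal O: n\equiv1\ (3),\ (n,2)=1\}.$$
Each ideal prime to $6$ has a unique generator in $\mathcal P$. The letter $p$ denotes a prime of $\mathcal P$, and divisors of elements of $\mathcal P$ are taken in $\mathcal P$.

A *weight* is a smooth function supported in a fixed compact subset of $(0,\infty)$ or $(0,\infty)^2$. Its Mellin transform is marked by a tilde. Implied constants depend polynomially on finitely many derivatives of the weights, so we may separate variables by Mellin inversion. Exponents $O(1)$ are absolute, and $\varepsilon$ may change from line to line.

**Reciprocity.** For $m,n\in\mathcal P$ we have $\chi_n(m)=\pm\chi_m(n)$, with sign depending only on $m,n$ modulo $4$. With the supplementary laws, this gives, for $x\ne0$,
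$$n\mapsto\chi_n(x)\ \text{ is periodic on }\mathcal P\text{ modulo }72\prod_{p\mid x}p.\tag{2.1}$$

**Gauss sums.** For a character $\psi$ modulo $r$, let $g(m,\psi)=\sum_{h\bmod r}\psi(h)\mathbf e(mh/r)$. If $\psi=\prod\psi_i$ with pairwise coprime moduli $r_i$, then
$$g(m,\psi)=\prod_i\psi_i(r/r_i)\,g(m,\psi_i).\tag{2.2}$$
We regard $\chi_n^j$ as a character modulo $n$. For squarefree $n\in\mathcal P$ and $6\nmid j$, the number $\gamma_j(n)=g(1,\chi_n^j)/|n|$ has modulus one, and $g(m,\chi_n^j)=\bar\chi_n(m)^j|n|\gamma_j(n)$.

**Poisson summation.** Suppose $\Phi(Nz)$ is smooth and compactly supported on $\mathbb C$, with Fourier transform $\Phi^\sharp(Nz)$ relative to $\mathbf e$. If $f$ is periodic modulo $r$, then
$$\sum_{x\in\mathcal O}f(x)\Phi\Big(\frac{Nx}Z\Big)=\frac Z{Nr}\sum_{h\in\mathcal O}\Phi^\sharp\Big(\frac{ZNh}{Nr}\Big)\sum_{x\bmod r}f(x)\mathbf e\Big(\frac{hx}r\Big).\tag{2.3}$$
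The function $\Phi^\sharp$ decays rapidly, and $\Phi^\sharp(0)=\frac{2\pi}{\sqrt3}\int_0^\infty\Phi$.

**Large sieves.** For $j=1$ [BGL, Theorem 1.3] and $j=2$ [HB, Theorem 2],
$$\sum_{Nm\le A}^*\Big|\sum_{Nn\le B}^*a_n\chi_n(m)^j\Big|^2\ll(AB)^\varepsilon\big(A+B+(AB)^{2/3}\big)\sum|a_n|^2.\tag{2.4}$$
Here $m,n\in\mathcal P$, and $\chi_n(m)$ may be replaced by $\chi_m(n)$. For $j=2$, $m$ may run over all squarefree $m\equiv1\ (3)$.

**Consequences of GRH** [IK, §5.7]. Let $\xi$ have bounded infinity type and modulus of norm at most $X^{O(1)}$. The Riemann hypothesis for $L(s,\xi)$ gives
$$L(s,\xi)^{\pm1}\ll\big(X(1+|s|)\big)^\varepsilon\qquad(\Re s\ge\tfrac12+\varepsilon),\tag{2.5}$$
where $\xi$ must be nonprincipal for the exponent $+1$. It also gives $L(\frac12,\xi)\ll X^\varepsilon$.

## 3. A double character sum

**Proposition 3.** *Let $72\mid Q$, and let $n_0,q\in\mathcal P$ be prime to $Q$. Let $j=0$, or let $j=1$ with $q$ squarefree. For a weight $F$ and $Y,Z>0$, put*
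$$\Sigma=\sum_{\substack{n\equiv n_0\,(Q)\\ q\mid n}}\ \sum_{d\in\mathcal O}\chi_n(d)\chi_q(d)^jF\Big(\frac{Nn}Y,\frac{Nd}Z\Big).$$
*Then, unconditionally,*
$$|\Sigma|^2\ll NQ^{O(1)}\,YZ\Big(1+\frac ZY\Big)\Big(1+\frac Y{ZNq}\Big)\Big(1+\frac{(YZ)^{1/6}}{N(\operatorname{rad}q)^{1-j/6}}\Big).$$

*Proof.* Let $G=SL_2(\mathbb C)$ and $u(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Define
$$\Gamma=\{\gamma\in SL_2(\mathcal O):\gamma\equiv I\ (Q),\ q\mid\gamma_{21}\}.$$
Let $\mathcal V$ be the set of coprime rows $(n,d)\equiv(n_0,0)\pmod Q$ with $q\mid n$. It is stable under right multiplication by $\Gamma$. Put $\epsilon(n,d)=\chi_n(d)\chi_q(d)^j$ and
$$E_f(g)=\sum_{v\in\mathcal V}\epsilon(v)f(vg),\qquad f\in C_c^\infty(\mathbb C^2\setminus0).$$

*Step 1: the multiplier.* Given $v=(n,d)\in\mathcal V$, choose $\mathbf s=\left(\begin{smallmatrix}s_1&s_2\\ n&d\end{smallmatrix}\right)\in SL_2(\mathcal O)$ with $72\mid s_1$. This is possible because $(n,6)=1$. The elements of $\mathcal V$ are exactly
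$$v'=(n',d')=(\Delta,y)\mathbf s,\qquad Qq\mid\Delta,\quad y\equiv1\ (Q),\quad \gcd(\Delta,y)=1.$$
These rows $(\Delta,y)$ form the orbit $(0,1)\Gamma$, and $\mathbf s$ normalizes $\Gamma$. Hence $\mathcal V=v\Gamma$, and the stabilizer of $v$ is $\mathbf s^{-1}u(Q\mathcal O)\mathbf s$.

If $\Delta=0$, then $v'=v$. For $\Delta\neq0$ we claim that
$$\epsilon(v')\overline{\epsilon(v)}=\pm\chi_y(\Delta)\chi_q(y)^j,\tag{3.1}$$
with sign depending only on $n_0$.

Since $d'\equiv yd\pmod q$, it suffices to evaluate $\chi_{n'}(d')\bar\chi_n(d)$. By (2.1), this is unchanged if $v,v',\mathbf s$ are multiplied on the right by $\left(\begin{smallmatrix}1&0\\ x&1\end{smallmatrix}\right)$ with $72\mid x$. For this evaluation we may therefore drop the condition $q\mid n$ and assume $(n,\Delta)=1$.

Now $n'\equiv yn\pmod{72\Delta}$ and $n'd-nd'=\Delta$. Thus $n,n',\Delta$ are pairwise coprime, and
$$\chi_n(d)=\chi_n(\Delta)\bar\chi_n(n'),\qquad\chi_{n'}(d')=\chi_{n'}(\Delta)\bar\chi_{n'}(-n).$$
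By (2.1), $\chi_{n'}(\Delta)=\chi_y(\Delta)\chi_n(\Delta)$. Reciprocity now proves (3.1).

Replacing $(v,v',\mathbf s)$ by $(v\gamma,v'\gamma,\mathbf s\gamma)$, with $\gamma\in\Gamma$, preserves $(\Delta,y)$. Hence $|E_f|^2$ is left $\Gamma$-invariant.

*Step 2: the $L^2$ norm.* Suppose $f\ll1$ is supported on $\|x\|\asymp\rho$. Unfolding, first in $v$ and then in $y$ modulo $Q\Delta$, gives
$$\int_{\Gamma\backslash G}|E_f|^2=\int_{u(Q\mathcal O)\backslash G}|f((0,1)g)|^2dg\ \pm\sum_{0\ne\Delta\equiv0\,(Qq)}S(\Delta)I(\Delta),$$
where
$$S(\Delta)=\sum_{\substack{y\bmod Q\Delta\\ y\equiv1\,(Q)}}\chi_y(\Delta)\chi_q(y)^j,\qquad I(\Delta)=\int_G\overline{f((0,1)g)}\,f((\Delta,0)g)\,dg.$$

Write $g=u(z)g_x$, where $g_x$ has bottom row $x$ and top row orthogonal to $x$, of length $1/\|x\|$. Haar measure is $dz\,dx$. The first integral is $O(NQ\rho^4)$. In $I(\Delta)$ the support forces $|\Delta|\ll\rho^2$ and $|z|\ll1/|\Delta|$. Thus the sum is finite, which justifies the unfolding, and $I(\Delta)\ll\rho^4/N\Delta$.

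Write $\Delta=\Delta_0\Delta_1$, with $\Delta_0\mid Q^\infty$ and $\Delta_1\in\mathcal P$ prime to $Q$. For $y\equiv1\ (Q)$ we have $\chi_y(\Delta)=\chi_{\Delta_1}(y)$. So $S(\Delta)=0$ unless $\Delta_1q^j$ is a sixth power, which forces $\Delta_1=(\operatorname{rad}q)^{6-j}w^6$. Always $|S(\Delta)|\le N\Delta$. Counting $w$ and summing over $\Delta_0$ gives
$$\int_{\Gamma\backslash G}|E_f|^2\ll NQ^{O(1)}\rho^4\Big(1+\frac{\rho^{2/3}}{N(\operatorname{rad}q)^{1-j/6}}\Big).\tag{3.2}$$

*Step 3: a pointwise bound.* Take
$$\rho^4=YZNQ,\quad h^4=ZNQ/Y,\quad g_0=\operatorname{diag}(h,h^{-1}),\quad f(x)=F\big(|x_1|^2/\rho^2,|x_2|^2/\rho^2\big).$$
Since $\chi_n(Q)$ is constant for $n\equiv n_0\ (Q)$, we have $|\Sigma|=|E_f(g_0)|$.

Fix a compact neighbourhood $\mathcal U$ of the identity. Sobolev's inequality gives
$$|E_f(g_0)|^2\ll\sum_{D}\int_{\mathcal U}|E_{Df}(g_0g)|^2dg,$$
where $D$ runs over monomials of degree at most four in a real basis of the Lie algebra. The action of $G$ on $\mathbb C^2$ commutes with scaling, so (3.2) applies to each $Df$.

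The multiplicity of $g_0\mathcal U\to\Gamma\backslash G$ is at most the number of $\gamma\in\Gamma$ with $g_0^{-1}\gamma g_0\in\mathcal U\mathcal U^{-1}$. Such $\gamma$ have bounded diagonal entries, $N\gamma_{12}\ll h^4$ and $N\gamma_{21}\ll h^{-4}$. There are $O((1+h^4)(1+h^{-4}/Nq))$ of them. Multiplying by (3.2) proves the proposition. ∎

## 4. Proof of Theorem 2

For every $c\equiv1\ (36)$, the character $\chi_c$ is trivial on units and on $\lambda$. The map $c\mapsto\chi_c(2)$ is a nontrivial quadratic character of $(1+36\mathcal O)/(1+72\mathcal O)$. We define $L(s,\chi_c)=\frac16\sum_{d\ne0}\chi_c(d)Nd^{-s}$ whether or not $c$ is squarefree.

Insert $\mu^2(c)=\sum_{\ell^2\mid c}\mu(\ell)$ and split at $N\ell=L$, where $L\le X^{3/8}$.

**Large $\ell$.** Under $\mathrm{GRH}_0$ these terms contribute $O(X^{1+\varepsilon}/L)$.

For an unconditional bound, write $c=c_1h^2$ with $c_1$ squarefree, so that $Nh>L$. Fix $h$ and $e=(c_1,h)$, and put $c_1=ec_2$ and $Z=X/Nh^2$. The primitive character inducing $\chi_c$ is $\chi_{c_2}\xi$, with $\xi$ independent of $c_2$. Its conductor has norm $O(D^2)$, where $D=(ZNh)^{1/2}$. The approximate functional equation [IK, Theorem 5.3] gives
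$$|L(\tfrac12,\chi_c)|\ll X^\varepsilon\Big(1+\int_{\mathbb R}\Big|\sum_{Nn\le DX^\varepsilon}\frac{\chi_{c_2}(n)\xi(n)}{Nn^{1/2+\varepsilon+it}}\Big|e^{-|t|}dt\Big).$$
Write $n=n_0n_1n_2^2$, with $n_0\mid6^\infty$, $n_1,n_2\in\mathcal P$ and $n_1$ squarefree. Apply Cauchy's inequality and (2.4) to $c_2,n_1$, and sum trivially over $n_0,n_2$. The large $\ell$ contribute
$$\ll X^\varepsilon\sum_{Nh>L}Z^{1/2}\big(Z+D+(ZD)^{2/3}\big)^{1/2}\ll X^\varepsilon\big(XL^{-5/6}+X^{3/4}L^{-1/4}\big).\tag{4.1}$$

**Small $\ell$.** Put $c=\ell^2c'$, $X'=X/N\ell^2$ and $Y=X/N\ell$. Split the series for $L(s,\chi_c)$ into smooth dyadic blocks $Nd\asymp Z$.

*The range $Z>YX^\varepsilon$.* The character $\chi_c$ is periodic modulo $\ell c'$. If it is nonprincipal, (2.3) shows that the sum of the blocks converges to $L(s,\chi_c)$ for all $s$, and that this range is negligible. There are $O(X^{1/6+\varepsilon})$ pairs $(c,\ell)$ with $\chi_c$ principal. For each of them, truncation costs $O(X^{1/2+\varepsilon})$. The total error is $O(X^{2/3+\varepsilon})$.

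*The range $X'X^{-\varepsilon}<Z\le YX^\varepsilon$.* With $n=\ell c'$ we have $\chi_c(d)=\chi_n(d)\chi_\ell(d)$. Apply Proposition 3 with $q=\ell$, $j=1$ and $Q=72$. The contribution is
$$\ll X^\varepsilon\sum_{N\ell\le L}\big(Y^{1/2}+Y^{2/3}N\ell^{-5/12}\big)\ll X^\varepsilon\big(X^{1/2}L^{1/2}+X^{2/3}\big).\tag{4.2}$$

*The range $Z\le X'X^{-\varepsilon}$.* The function $c'\mapsto1_{\ell^2c'\equiv1\,(36)}\chi_{\ell^2c'}(d)$ is periodic modulo $72d$, so only its mean matters in (2.3). The mean vanishes unless $(d)=(4^i\lambda^jw^6)$, with $w\in\mathcal P$ prime to $\ell$. In that case it is $1296^{-1}\prod_{p\mid w}(1-Np^{-1})$.

Completing the sum over $d$ costs $O(X^\varepsilon X'^{2/3})$ for each $\ell$. Completing the sum over $\ell$ costs $O(X/L)$. The resulting coefficient of $X\int\Phi$ is
$$\frac{2\pi}{1296\sqrt3}\sum_{i,j\ge0}4^{-i}3^{-j/2}\sum_{(\ell,w)=1}\frac{\mu(\ell)}{N\ell^2Nw^3}\prod_{p\mid w}(1-Np^{-1})=\mathfrak A.$$

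Take $L=X^{3/8}$ in (4.1) and (4.2), or $L=X^{1/3}$ under $\mathrm{GRH}_0$. ∎

## 5. A trilinear estimate for cubic theta coefficients

In this section all lengths and norms of moduli are at most $X^{O(1)}$.

### 5.1 Two mean squares

**Lemma 4.** *(a) Under $\mathrm{GRH}_0$, if $|x_k|\le1$, then*
$$\sum_{\substack{m\equiv1\,(3)\\ Nm\le Z}}\Big|\sum_{k\in\mathcal P,\ Nk\le K}^*x_k\chi_k(m)^3\Big|^2\ll X^\varepsilon(ZK+Z^{1/2}K^2).$$

*(b) Let $\xi$ be a Dirichlet character of $\mathcal O$, let $\beta=\mu\alpha^2\xi$, and let $V$ be a weight. Under GRH,*
$$\sum_{\substack{n\equiv1\,(3)\\ Nn\le C}}^*\Big|\sum_{b\in\mathcal P}\beta(b)\overline{\gamma_2(b)}\chi_b(n)^2V\Big(\frac{Nb}B\Big)\Big|^2\ll X^\varepsilon B(B+C).$$
*Unconditionally, this holds with $B+C+(BC)^{2/3}$ in place of $B+C$.*

*Proof.* (a) Insert a smooth majorant and expand. The diagonal is $O(ZK)$. For $k\ne k'$, the map $(m)\mapsto\chi_{kk'}(m)^3$, with $m\equiv1\ (3)$, is a nonprincipal finite-order Hecke character. Its sum is $O(X^\varepsilon Z^{1/2})$ by (2.5).

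(b) The unconditional bound is (2.4). Under GRH, extend the sum to all $n\in\mathcal O$ with a smooth majorant $\Phi_0(Nn/C)$, and expand. Write the two variables as $eb_1,eb_2$, with $(b_1,b_2)=1$. Detect $(n,e)=1$ by a Möbius sum over $f\mid(n,e)$.

Apply (2.3) to the primitive character $\psi=\chi_{b_1}^2\bar\chi_{b_2}^2$. By (2.2) and cubic reciprocity,
$$g(h,\psi)=\bar\psi(h)|b_1b_2|\gamma_2(b_1)\overline{\gamma_2(b_2)},\qquad\overline{\gamma_2(eb)}=\overline{\gamma_2(e)\gamma_2(b)}\,\chi_b(e)^2.\tag{5.1}$$
Thus all Gauss sums cancel.

The frequency $h=0$ requires $b_1=b_2=1$ and contributes $O(X^\varepsilon BC)$. For fixed $e,f$ and $h\ne0$, the contribution is, up to a bounded factor,
$$\frac C{Nf}\sum_{(b_1,b_2)=1}\frac{\beta'(b_1)\overline{\beta'(b_2)}}{|b_1b_2|}V\Big(\frac{N(eb_1)}B\Big)\overline V\Big(\frac{N(eb_2)}B\Big)\Phi_0^\sharp\Big(\frac{CNh}{N(fb_1b_2)}\Big).$$
Here $\beta'(b)=\beta(b)\chi_b(ef)^2\bar\chi_b(h)^2$ is $\mu$ times a Hecke character. Remove the coprimality condition by Möbius inversion, separate the variables, and use (2.5) for the reciprocal $L$-function. The display is then $O(X^\varepsilon C/Nf)$.

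Only $0<Nh\le X^\varepsilon NfB^2/(CNe^2)$ matter. Summing over $h,f,e$ gives $O(X^\varepsilon B^2)$. ∎

### 5.2 The theta transformation

For $n\in\mathcal P$, put $t(n)=\overline{\gamma_2(n_1)}\,|d|$ if $n=n_1d^3$ with $n_1$ squarefree, and $t(n)=0$ otherwise. The cubic theta function on hyperbolic 3-space is
$$\theta(z,v)=\tau_0v^{2/3}+\sum_{0\ne\nu\in\lambda^{-3}\mathcal O}\tau(\nu)\,vK_{1/3}(4\pi|\nu|v)\,\mathbf e(\lambda\nu z).$$
We use the following results of Kubota and Patterson ([Pa, Theorem 8.1]; see also [DR, §5]).

* **(T1)** If $g=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\in SL_2(\mathcal O)$, $g\equiv I\ (3)$ and $c\ne0$, then $\theta(gw)=(\frac ca)_3\theta(w)$.
* **(T2)** We have $\tau(\nu)=0$ unless $\lambda^3\nu=u\lambda^ind^3$, with $u$ a unit, $i\ge0$, $n,d\equiv1\ (3)$ and $n$ squarefree. In that case $\tau(\nu)\ll3^{i/6}|d|$.
* **(T3)** If $\nu\in\mathcal O$ is prime to $3$, then $\tau(\nu)=0$ unless $\nu\equiv\pm1\ (3)$. For $n\in\mathcal P$ we have $\tau(n)=\tau(1)\chi_n(\lambda)^2t(n)$, and $\tau(1)\ne0$.

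Put $\Gamma_\theta(s)=(2\pi)^{-2s}\Gamma(s+\frac13)\Gamma(s+\frac23)$. For a weight $W$ define
$$W^*(x)=\frac1{2\pi i}\int\widetilde W(\tfrac12+s)\frac{\Gamma_\theta(\frac12-s)}{\Gamma_\theta(\frac12+s)}x^s\,ds,\tag{5.2}$$
on any vertical line $\Re s<5/6$. In the rest of this section, $m$ denotes $\lambda^3\nu$.

**Lemma 5.** *Let $(a_0,c_0)=1$, $a_0\equiv1\ (3)$ and $3\mid c_0\neq 0$, and put $c_1=\lambda^2c_0$. Let $r\in\mathcal P$ be squarefree and prime to $c_0$. For a character $\psi$ modulo $r$, put $\psi^*=\bar\psi\bar\chi_r^2$. Then*
$$\begin{aligned}&\sum_\nu\alpha(\nu)\tau(\nu)\mathbf e\Big(\frac{\lambda\nu a_0}{c_0}\Big)g(m,\psi)W\Big(\frac{N\nu}Y\Big)\\ &\quad=\zeta\,\alpha(r)^2\chi_r(c_0c_1)^2\psi^*(-c_1^2)\sqrt Y\sum_\nu\frac{\bar\alpha(\nu)\tau(\nu)}{|\nu|}\mathbf e\Big(-\frac{m(a_0r^2)^{-1}}{c_1}\Big)g(m,\psi^*)W^*\Big(\frac{YN\nu}{N(c_0r)^2}\Big).\end{aligned}$$
*Here $\zeta=-\alpha(c_0)^2(\frac{c_0}{a_0})_3$, and the inverse is taken modulo $c_1$.*

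*Proof.* For $g$ as in (T1),
$$\theta\Big(\frac ac+z,v\Big)=\Big(\frac ca\Big)_3\theta\Big(-\frac dc-\frac{\bar z}{c^2(|z|^2+v^2)},\frac v{Nc\,(|z|^2+v^2)}\Big).$$
Apply $\partial/\partial z$ at $z=0$. Both constant terms disappear, so the result decays exponentially as $v\to0$ and as $v\to\infty$. Integration against $v^{2s-1}dv$ gives an identity of entire functions:
$$\Gamma_\theta(s)\sum_\nu\frac{\alpha(\nu)\tau(\nu)\mathbf e(\lambda\nu a/c)}{N\nu^s}=-\Big(\frac ca\Big)_3\alpha(c)^2Nc^{1-2s}\Gamma_\theta(1-s)\sum_\nu\frac{\bar\alpha(\nu)\tau(\nu)\mathbf e(-\lambda\nu d/c)}{N\nu^{1-s}}.$$
The continued series grow polynomially in vertical strips, by Phragmén–Lindelöf. Mellin inversion yields
$$\sum_\nu\alpha(\nu)\tau(\nu)\mathbf e\Big(\frac{\lambda\nu a}c\Big)W\Big(\frac{N\nu}Y\Big)=-\Big(\frac ca\Big)_3\alpha(c)^2\sqrt Y\sum_\nu\frac{\bar\alpha(\nu)\tau(\nu)}{|\nu|}\mathbf e\Big(-\frac{\lambda\nu d}c\Big)W^*\Big(\frac{YN\nu}{Nc^2}\Big).\tag{5.3}$$

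Open $g(m,\psi)$, choosing reduced residues $h\bmod r$ with $3\mid h$. The term $h$ has the form (5.3), with $c=c_0r$ and $a=a_0r+c_1h$. These are coprime, and they form the first column of some $g\equiv I\ (3)$.

Since $a\equiv a_0r\pmod{9c_0}$, cubic reciprocity and its supplements give
$$\Big(\frac ca\Big)_3=\Big(\frac{c_0}{a_0r}\Big)_3\Big(\frac ar\Big)_3=\Big(\frac{c_0}{a_0}\Big)_3\chi_r(c_0c_1h)^2.$$
Also $ad\equiv1\pmod{c_1r}$, so
$$\mathbf e\Big(-\frac{\lambda\nu d}c\Big)=\mathbf e\Big(-\frac{m(a_0r^2)^{-1}}{c_1}\Big)\mathbf e\Big(-\frac{m(c_1^2h)^{-1}}r\Big).$$
The substitution $h'=-(c_1^2h)^{-1}$ turns the sum over $h$ into $\psi^*(-c_1^2)g(m,\psi^*)$. ∎

### 5.3 The trilinear estimate

**Proposition 6.** *Let $72\mid Q$. Let $f_0$ be a function on $\mathcal P$, periodic modulo $Q$, with $|f_0|\le1$. Let $|x_k|\le1$, and let $V,W$ be weights. With all variables in $\mathcal P$, put*
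$$T=\sum_{\substack{Nk\le K\\ (k,Q)=1}}x_k\sum_{(b,Q)=1}\mu(b)V\Big(\frac{Nb}B\Big)\sum_{n\equiv0\,(b)}f_0(n)\alpha(n)t(n)\bar\chi_k(n)W\Big(\frac{Nn}Y\Big).$$
*Set $M=B^2K^2/Y$. Under GRH,*
$$|T|^2\ll X^\varepsilon NQ^{O(1)}\,YK\Big(M+M^{1/2}K+BK^{1/2}+(BK)^{2/3}Y^{1/6}\Big).$$
*Under $\mathrm{GRH}_0$ the same holds with $(MB)^{2/3}+M^{1/6}B^{2/3}K$ added inside the bracket.*

*Proof. Step 1: the periodic factor.* Put $f_1(\nu)=f_0(\nu)\bar\chi_\nu(\lambda)^2/\tau(1)$ on $\mathcal P$, and $f_1=0$ elsewhere on $\lambda^{-3}\mathcal O$. Then $f_0t=f_1\tau$ on $\mathcal P$. Let $Q'$ be the part of $Q$ prime to $\lambda$, and put
$$f_2(\nu)=f_1(\nu)-f_1(\nu+\lambda Q').$$
If $\nu+\lambda Q'\in\mathcal P$, then $\nu$ is prime to $3$ and $\nu\not\equiv\pm1\ (3)$. Hence $f_1\tau=f_2\tau$ by (T3).

Expand $f_2$ in the characters $\mathbf e(\lambda\nu x)$, with $x\in(\lambda Q)^{-1}\mathcal O/\lambda^2\mathcal O$. The coefficient of $x$ contains the factor $1-\mathbf e(\lambda^2Q'x)$. It therefore vanishes unless $\lambda^3$ divides the denominator of $x$.

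At a cost of $NQ^{O(1)}$, we may thus replace $f_0t$ by $\tau(\nu)\mathbf e(\lambda\nu a_0/c_0)$. Here $a_0,c_0$ are as in Lemma 5, and $c_0\mid\lambda Q$. After absorbing $\chi_k(\lambda)^3$ into $x_k$, the remaining twist is $1_{b\mid m}\bar\chi_k(m)$. It vanishes unless $(b,k)=1$.

*Step 2: Gauss sums.* Write $k=k_1k_2$, with $k_1$ squarefree, $k_2$ powerful and $(k_1,k_2)=1$. Let $\mathbf 1_r$ be the principal character modulo $r$. Then
$$1_{b\mid m}=\frac1{Nb}\sum_{b_0b_1=b}g(m,\mathbf 1_{b_1}),\qquad\bar\chi_{k_1}(m)=\frac{g(m,\chi_{k_1})}{|k_1|\gamma_1(k_1)}.$$
Similarly, $\bar\chi_{k_2}(m)$ is a combination, with coefficients of modulus at most one, of $O(X^\varepsilon)$ functions $g(m,\psi_2)/|r_2|$. Here $\psi_2$ is a character modulo $r_2\mid\operatorname{rad}k_2$. At primes whose exponent is divisible by six, we use
$$1_{p\nmid m}=1-Np^{-1}-Np^{-1}g(m,\mathbf 1_p).$$

Fix $k_2,r_2,\psi_2,b_0$, a dyadic range $Nk_1\asymp K_1$, and the classes of $b_1,k_1$ modulo $c_1$. Put $R=Nk_2$ and $B_1=B/Nb_0$. Then $K_1\ll K/R$ and $Nr_2\le R^{1/2}$.

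*Step 3: reflection.* Combine the three Gauss sums by (2.2), apply Lemma 5 with $r=b_1k_1r_2$, and split the new Gauss sum by (2.2). The two uses of (2.2) produce the phase
$$\bar\chi_{b_1}(k_1r_2)^2\,\bar\chi_{k_1}(b_1r_2)^4\,(\bar\psi_2\bar\chi_{r_2})(b_1k_1)^2.$$
Its only factor that couples $b_1$ with $k_1$ is
$$\bar\chi_{b_1}(k_1)^2\,\bar\chi_{k_1}(b_1)^4=1,\tag{5.4}$$
by cubic reciprocity. The new Gauss sums are
$$|b_1|\overline{\gamma_2(b_1)}\chi_{b_1}(m)^2,\qquad|k_1|\gamma_3(k_1)\chi_{k_1}(m)^3,\qquad g(m,\psi_2^*)\ll Nr_2.$$

The additive character in Lemma 5 is independent of $b_1,k_1$ within the fixed classes. Take absolute values for each $\nu$, and then detect the class of $b_1$ by characters. It remains to bound
$$\frac{|r_2|\sqrt Y}{Nb_0}\sum_\nu\frac{|\tau(\nu)|}{|\nu|}\Bigg|\sum_{(b_1,k_1)=1}\frac{\beta(b_1)\overline{\gamma_2(b_1)}}{|b_1|}V\Big(\frac{Nb_1}{B_1}\Big)\chi_{b_1}(m)^2\,x'_{k_1}\chi_{k_1}(m)^3\,W^*\Big(\frac{YN\nu}{N(c_0r)^2}\Big)\Bigg|.\tag{5.5}$$
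Here $|x'_{k_1}|\le1$ and $\beta=\mu\alpha^2\xi$ are independent of $\nu$. The character $\xi$ includes the condition $(b_1,Qb_0k_2)=1$.

*Step 4: estimation.* By the decay of $W^*$, we may assume $N\nu\le X^{O(1)}$. Write $m=u\lambda^ind^3$ as in (T2). Split (5.5) into $O(\log^3X)$ blocks with $u,i$ fixed, $Nn\asymp C$ and $Nd\asymp D$. On a block,
$$|\tau(\nu)|/|\nu|\ll3^{-i/3}C^{-1/2}D^{-1}.$$

Put $M_1=(B_1K_1Nr_2)^2/Y$ and $\varrho=3^iCD^3/M_1$. Separate variables using (5.2), on $\Re s=1/2$ if $\varrho\le1$ and on $\Re s=-2$ otherwise. Remove $(b_1,k_1)=1$ by a Möbius sum over $e\mid(b_1,k_1)$. By (5.1), this preserves the shape of both sums and divides their lengths by $Ne$. The bound below then gains a factor $1/Ne$, so the sum over $e$ costs a logarithm.

Apply Cauchy's inequality in $(n,d)$. For the $b_1$-sum, use Lemma 4(b) for each $d$, absorbing $\chi_{b_1}(u\lambda^id^3)^2$ into $\xi$. For the $k_1$-sum, note that $\chi_{k_1}(nd^3)^3=\chi_{k_1}(nd)^3$, and use Lemma 4(a) with the divisor bound. The square of the block is
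$$\ll X^\varepsilon NQ^{O(1)}\frac{YK_1Nr_2}{Nb_0^2}\min(\varrho,\varrho^{-4})\,3^{-2i/3}(B_1+C)\Big(1+\frac{K_1}{\sqrt{CD}}\Big).$$
We have $C\le\varrho M_1$ and $(CD)^{-1/2}\le\min\big(C^{-1/2},3^{i/6}(\varrho M_1)^{-1/6}\big)$. The last display is therefore
$$\ll X^\varepsilon NQ^{O(1)}\frac{YK}{R\,Nb_0^2}\cdot Nr_2\Big(M_1+M_1^{1/2}K_1+B_1+(B_1K_1)^{2/3}Y^{1/6}\Big).$$

Now $M_1\ll M/R$, $K_1\ll K/R$ and $Nr_2\le R^{1/2}\le K^{1/2}$. Hence $Nr_2$ times the bracket is bounded by a constant times the bracket in the proposition. After taking square roots, the sums of $1/Nb_0$ over $b_0$ and of $R^{-1/2}$ over powerful $k_2$ cost logarithms. This proves the first assertion.

Under $\mathrm{GRH}_0$, use the unconditional form of Lemma 4(b). It adds $(M_1B_1)^{2/3}+M_1^{1/6}B_1^{2/3}K_1$ to the last bracket, and the same inequalities finish the proof. ∎

## 6. Proof of Theorem 1

### 6.1 Reduction to a prime sum

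For $j=1,2$ and $Np\le X^2$,
$$\sum_{(c,6)=1}^*\chi_p(c)^j\Phi(Nc/X)\ll X^{1/2+\varepsilon}.\tag{6.1}$$
Indeed, the sum over associates vanishes unless $\chi_p^j$ is trivial on units. In that case the generating series is $6L(s,\xi)/L(2s,\xi^2)$ with $\xi$ nonprincipal, and (2.5) applies.

Write $\chi=\chi^{(72c)}$. The explicit formula [IK, Theorem 5.12] gives
$$S(c,\phi)=\hat\phi(0)-\frac1{\log X}\sum_{n\in\mathcal P}\frac{\Lambda(n)}{|n|}\big(\chi(n)+\bar\chi(n)\big)\hat\phi\Big(\frac{\log Nn}{\log X}\Big)+O\Big(\frac1{\log X}\Big).$$
Cubes and higher prime powers are absorbed in the error. Prime squares are negligible on average by (6.1).

After a dyadic partition, it suffices to prove the following. For each $0<\eta\le1/10$ there is $\delta>0$ such that, for weights $W$ and $Y\le X^{\sigma-\eta}$,
$$\sum_{(c,6)=1}^*\Phi\Big(\frac{Nc}X\Big)\sum_p\chi_p(72c)\log Np\ W\Big(\frac{Np}Y\Big)\ll X^{1-\delta}Y^{1/2}.\tag{6.2}$$
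The power saving also absorbs the derivatives of $\Phi_X$, which are powers of $\log\log X$. For $Y\le X^{1-\eta}$, (6.2) follows from (6.1). Assume from now on that $Y>X^{1-\eta}$.

We use the identity
$$1_{n\text{ prime}}\log Nn=\mu(n)\sum_{b\mid n}\mu(b)\log Nb.$$
A dyadic partition in $Nb$ reduces (6.2) to bounding $O(\log X)$ sums
$$P_B=\sum_{(c,6)=1}^*\Phi\Big(\frac{Nc}X\Big)I(c),\qquad I(c)=\sum_{n\in\mathcal P}\mu(n)\chi(n)W\Big(\frac{Nn}Y\Big)\sum_{b\mid n}\mu(b)V\Big(\frac{Nb}B\Big).$$
The weight $V$ has derivatives $O(\log X)$.

Put $x_p=\chi(p)Np^{-s}$ and $y_p=\chi(p)Np^{-w}$. On the lines $\Re s=\Re w=\frac12+\varepsilon$ we have
$$I(c)=\frac1{(2\pi i)^2}\iint\widetilde W(s)\widetilde V(w-s)Y^sB^{w-s}\frac{L(w,\chi)}{L(s,\chi)}H(s,w)\,ds\,dw,\tag{6.3}$$
because the generating series is
$$\prod_p(1-x_p+y_p)=\frac{L(w,\chi)}{L(s,\chi)}H(s,w),\qquad H(s,w)=\prod_p\Big(1+\frac{y_p(x_p-y_p)}{1-x_p}\Big).$$

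For every $c$ prime to $6$, squarefree or not, $72c$ is not a cube. Thus $\chi$ and $\chi^2$ are nonprincipal. Moreover, $H$ equals $L(s+w,\chi^2)/L(2w,\chi^2)$ times a product that converges absolutely for $\Re s,\Re w>1/3$. By (2.5),
$$H(s,w)\ll\big(X(1+|s|+|w|)\big)^\varepsilon\qquad(\Re s,\Re w\ge5/14).\tag{6.4}$$

Let $L$ be a sufficiently small fixed power of $X$, depending on $\eta$.

### 6.2 The range $B>X^{\sigma-1/2}$

Write $H(s,w)=\sum_{e,f}\rho(e,f)\chi(ef)Ne^{-s}Nf^{-w}$. The coefficients are independent of $c$ and satisfy $|\rho|\le1$. Let $H_L$ be this series with the extra factor $\Omega(N(ef)/L)$. Here $\Omega$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$.

Mellin inversion, shifted past the pole at $z=0$, gives
$$H_L(s,w)-H(s,w)=\frac1{2\pi i}\int_{(-1/7)}H(s+z,w+z)\widetilde\Omega(z)L^zdz.$$
By (6.4), replacing $H$ by $H_L$ in (6.3) changes $P_B$ by $O(X^{1+\varepsilon}Y^{1/2}L^{-1/7})$. The modified inner sum is
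$$\sum_{e,f}\rho(e,f)\Omega\Big(\frac{N(ef)}L\Big)\sum_a\mu(a)\sum_{n\equiv0\,(aef)}\chi_n(72c)W\Big(\frac{Nn}Y\Big)V\Big(\frac{Nn}{BN(ae)}\Big).$$
Its integral representation shows that it is $O(X^\varepsilon Y^{1/2})$ for every $c$ prime to $6$ with $Nc\asymp X$. We may therefore insert $\mu^2(c)=\sum_{\ell^2\mid c}\mu(\ell)$ and discard $N\ell>L$, at a cost $O(X^{1+\varepsilon}Y^{1/2}/L)$.

Detect $(c,6)=1$ by Möbius inversion. Then $c=j_0\ell^2d$, with $j_0\in\{1,2,\lambda,2\lambda\}$ and $d\in\mathcal O$ unrestricted. The factor $\chi_n(72j_0\ell^2)$ is periodic modulo $Q=72\ell$ and vanishes unless $(n,Q)=1$.

The supports force $N(ae)\asymp Y/B$. Hence the product of $W$ and $V$ is a weight in $Nn/Y$, and $Na\ll A:=X^{1/2-\eta}$. Apply Proposition 3 in $(n,d)$, with $q=aef$ and $j=0$. We have
$$N(\operatorname{rad}q)\ge Na,\qquad X/Y\le X^\eta,\qquad Y/X\le A,\qquad(XY)^{1/6}\le X^{7/18}\le A.$$
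The remaining terms of $P_B$ are thus
$$\ll X^\varepsilon L^{O(1)}(XY)^{1/2}X^{\eta/2}\sum_{Na\ll A}\Big(1+\frac A{Na}\Big)\ll L^{O(1)}X^{1-\eta/2+\varepsilon}Y^{1/2}.$$
This is acceptable for (6.2).

### 6.3 The range $B\le X^{\sigma-1/2}$

**From $\mu$ to theta coefficients.** For $n\in\mathcal P$ define
$$\kappa(n)=\frac{\bar\chi_n(4)}{|n|}\sum_{x\bmod n}\mathbf e(x^2/n)=\frac{\bar\chi_n(4)}2\sum_{y\bmod2}\mathbf e(-ny^2/4).$$
The equality is Hecke's reciprocity law for quadratic Gauss sums [He, Chapter VIII]. Thus $\kappa$ has modulus one and is periodic modulo $72$. Put
$$\mu_c(n)=\kappa(n)\alpha(n)t(n)\,\overline{g(c,\chi_n)}/|n|.$$

This function is multiplicative in $n$. Indeed, for coprime $m,n$, the factors $\kappa$, $t$ and $\bar g$ acquire the powers $3$, $-2$ and $-1$ of $\chi_m(n)\chi_n(m)$.

At a prime, the Hasse–Davenport duplication formula and the formula for the cube of a cubic Gauss sum read
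$$\gamma_1(p)\gamma_4(p)=\bar\chi_p(4)\gamma_2(p)\gamma_3(p),\qquad\gamma_2(p)^3=-\alpha(p).$$
Since $\gamma_4=\bar\gamma_2$, they give $\gamma_1(p)\gamma_2(p)=-\kappa(p)\alpha(p)$. Hence $\mu_c(p)=-\chi_p(c)$.

Also $\mu_c(p^2)=0$, because $t(p^2)=0$. For $i\ge3$, we have $\mu_c(p^i)=0$ unless $p^{i-1}\mid c$. Consequently
$$\mu_c(n)=\mu(n)\chi_n(c)\quad\text{for all }n\in\mathcal P,\text{ if }c\text{ is squarefree}.$$
We may therefore replace $\mu(n)\chi(n)$ in $P_B$ by $\chi_n(72)\mu_c(n)$. Call the new inner sum $I'(c)$.

**The squarefree sieve.** Let $c$ be prime to $6$, with powerful part $r$. The generating series of $I'(c)$ differs from that of $I(c)$ by one extra factor for each $p^v\Vert r$. On the lines in (6.3), this factor has modulus at most
$$1+2\sum_{3\le i\le v+1}Np^{i/6}\ll vNp^{v/4}.$$
Thus $I'(c)\ll X^\varepsilon Y^{1/2}Nr^{1/4}$.

Insert $\mu^2(c)=\sum_{\ell^2\mid c}\mu(\ell)$. The terms $N\ell>L$ contribute
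$$\ll X^{1+\varepsilon}Y^{1/2}\sum_{\substack{r\text{ powerful}\\ Nr>L^2}}Nr^{-3/4}\ll X^{1+\varepsilon}Y^{1/2}L^{-1/2}.$$

**Poisson summation.** For squarefree $\ell$ with $N\ell\le L$, write $c=jd$, where $j=j_0\ell^2$ as in §6.2. Put $X'=X/Nj$. Then (2.3) gives
$$\sum_d\overline{g(jd,\chi_n)}\,\Phi\Big(\frac{Nd}{X'}\Big)=X'\sum_{k\in\mathcal O}\Psi(k,n)\Phi^\sharp\Big(\frac{X'Nk}{Nn}\Big),\qquad\Psi(k,n)=\sum_{\substack{x\bmod n\\ jx\equiv k\,(n)}}\bar\chi_n(x).$$

The sum $\Psi$ factors over the prime powers $p^i\Vert n$.

* If $p\nmid\ell$, the factor is $\bar\chi_p(k)^i\chi_p(j)^i$.
* If $p\mid\ell$, the factor vanishes unless $i\ge3$ and $p^2\Vert k$. In that case it is $Np^2\,\bar\chi_p(k/j)^i$.

In particular, $k=0$ contributes nothing, since $n\ne1$. Write $k=k_0k'$, with $k_0\mid(6\ell)^\infty$ and $k'\in\mathcal P$ prime to $\ell$. Then $\Psi(k,n)=\Psi(k_0,n)\bar\chi_n(k')$. By (2.1) and the local formulas, $\Psi(k_0,n)$ is periodic modulo $Q=72\ell^3$ and bounded by $N\ell^2$.

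Truncate at $Nk\le X^\varepsilon L^2Y/X$; this leaves $O(X^\varepsilon)$ values of $k_0$. Fix $k_0$ and the class of $k'$ modulo $4$, and use reciprocity to replace $\chi_n(k')$ by $\chi_{k'}(n)$. Also fix $(b,\ell)$, and absorb the condition $(b,\ell)\mid n$ into the periodic factor. Finally, separate $k'$ from $n$ in $\Phi^\sharp$ by Mellin inversion. This is uniform because $x\mapsto\Phi^\sharp(y/x)$ has bounded derivatives on compact subsets of $(0,\infty)$, uniformly in $y>0$.

The remaining part of $P_B$ is now $\ll X^{1+\varepsilon}L^{O(1)}Y^{-1/2}$ times the bound for $|T|$ in Proposition 6. Up to factors $X^\varepsilon L^{O(1)}$, that bound may be evaluated at $K=Y/X$ and $M=B^2Y/X^2$.

For $B\le X^{5/6}$ and $Y\le X^{4/3-\eta}$,
$$M\le X^{1-\eta},\quad M^{1/2}K\le X^{5/6},\quad BK^{1/2}\le X^{1-\eta/2},\quad(BK)^{2/3}Y^{1/6}\le X^{1-5\eta/6}.$$
When $\sigma=5/4$, we have $B\le X^{3/4}$ and $M\le X^{3/4-\eta}$. The two additional terms then satisfy
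$$(MB)^{2/3}\le X^{1-2\eta/3},\qquad M^{1/6}B^{2/3}K\le X^{7/8}.$$

In both cases $|T|\ll X^\varepsilon L^{O(1)}YX^{-\eta/4}$. Hence
$$P_B\ll X^{1+\varepsilon}Y^{1/2}\big(L^{-1/2}+L^{O(1)}X^{-\eta/4}\big).$$
This completes the proof of (6.2), and so of the density formula.

### 6.4 Non-vanishing

Take $\phi=|\hat h|^2$, where $h$ is real, even, smooth and compactly supported in $(-\sigma/2,\sigma/2)$. All $\gamma$ are real, so
$$\phi(0)\operatorname{ord}_{s=1/2}L(s,\chi^{(72c)})\le S(c,\phi).$$
As $h$ approaches the indicator function of that interval, $\int\phi/\phi(0)=\int h^2/(\int h)^2$ tends to $1/\sigma$. Let $\Phi$ approach the indicator function of $[1,2]$ from above. The mean order of vanishing is then at most $1/\sigma+o(1)$. The non-vanishing proportion is therefore at least $1-1/\sigma-o(1)$. ∎
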